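\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Res}{Res}

\allowdisplaybreaks

\begin{document}
\title{On the Second Eigenvalue of Minimal Tori in the Three-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x$ be a minimal immersion of a torus into the unit sphere $S^3$, and let
$$
0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots
$$
be the Laplace eigenvalues of the induced metric. The coordinates of $x$ are eigenfunctions with eigenvalue $2$. Montiel and Ros proved in 1986 that $\lambda_1<2$ unless $x$ is the Clifford torus. We show that, with the same single exception, $\lambda_2<2$. The corresponding statement for $\lambda_3$ is false. The proof rests on a parity theorem, valid for harmonic maps from tori into spheres of any dimension: under a nondegeneracy condition on the flux, the spectral index is odd. Whether $\lambda_1<\lambda_2=2$ can hold for a minimal torus in a sphere of higher dimension is not decided here.
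\end{abstract}

\section{Introduction}

Let $\Sigma$ be a torus and let $x:\Sigma\to S^n\subset\R^{n+1}$ be a minimal immersion with induced metric $g$, so that $\Delta_gx+2x=0$. We write $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ for the eigenvalues of $-\Delta_g$, and set
$$
k:=\#\{j\geq0;\ \lambda_j<2\},\qquad \nu:=\#\{j\geq0;\ \lambda_j=2\}.
$$
Thus $\lambda_{k-1}<\lambda_k=2$. The integer $k$ is the \emph{spectral index} of $x$ \cite{K}. Its interest comes from the work of Nadirashvili \cite{N} and of El Soufi and Ilias \cite{EI2}: the metric $g$ is extremal for the functional $\lambda_k\cdot\mathrm{Area}$, and up to scaling all smooth extremal metrics for these functionals come from minimal immersions into spheres.

The smallest value of $k$ is well understood. In $S^3$ one has the following theorem of Montiel and Ros \cite{MR}.

\begin{thmA}
A minimal immersion of a torus into $S^3$ with $\lambda_1=2$ is congruent to the embedded Clifford torus.
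\end{thmA}

\noindent
El Soufi and Ilias \cite{EI1} later found all minimal tori with $k=1$ in any dimension. Beyond $k=1$, the spectral index has been determined for explicit families by separation of variables. In particular, Penskoi computed it for the Lawson tori \cite{P1} and for the Otsuki tori \cite{P2}, and the smallest value that occurs there is $3$. However, a general minimal torus in $S^3$ has no continuous symmetry (see Hitchin \cite{H}), and to our knowledge the next case of the theorem of Montiel and Ros has remained open.\\

\noindent{\bf Question:} Is there a minimal torus in $S^3$ with $\lambda_1<\lambda_2=2$?\\

\noindent
Our main result is that there is none.

\begin{thm}\label{main}
Let $x$ be a minimal immersion of a torus into $S^3$ which is not congruent to the embedded Clifford torus. Then $\lambda_2<2$, that is, $k\geq3$.
\end{thm}

\noindent
The bound is attained. The double cover of the Clifford torus along one of its two circles has eigenvalues $\frac12p^2+2q^2$ with $(p,q)\in\Z^2$, and hence $k=3$. The Otsuki torus $O_{2/3}$ also has $k=3$ \cite{P2}. Since the Clifford torus is the only embedded minimal torus by Brendle's theorem \cite{B}, Theorem \ref{main} says that every non-embedded minimal torus in $S^3$ has at least two eigenvalues in $(0,2)$.

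The value $2$ is excluded mainly because it is even.

\begin{thm}\label{odd}
Let $x$ be a minimal immersion of a torus into $S^3$. Then $\nu\neq5$. If $\nu=4$, or if $x$ is invariant under a one-parameter group of rotations, then $k$ is odd.
\end{thm}

\noindent
This accounts for the fact that the values found for tori in \cite{P1,P2} are all odd. It will be deduced from Theorem \ref{parity} below, which holds in every dimension. An application to the Morse index is given in Remark \ref{morse}.

\section{A parity theorem}

In this section $\Sigma=\R^2/\Lambda$ is a flat torus with coordinates $y=(y_1,y_2)$. The symbols $\Delta$, $\nabla$ and $\int$ refer to the flat metric. The Hodge star is given by $*dy_1=dy_2$ and $*dy_2=-dy_1$, and functions are real valued. Let $x=(x^1,\dots,x^{n+1}):\Sigma\to S^n$ be a nonconstant harmonic map, so that
\begin{equation}\label{harm}
Hx=0,\qquad\text{where}\quad H:=-\Delta-V,\quad V:=|\nabla x|^2.
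\end{equation}
Let $k$ be the number of negative eigenvalues of $H$, let $K$ be its kernel, and let $\nu=\dim K$. When $x$ is a conformal minimal immersion we have $V\,dy=2\,dA_g$. By the conformal invariance of the Dirichlet integral, $k$ and $\nu$ then agree with the numbers defined above.

For $e\in\R^2$ we define a skew-symmetric \emph{flux form} on $K$ by
\begin{equation}\label{flux}
\omega_e(\varphi,\psi):=\int_\Sigma(\varphi\,\partial_e\psi-\psi\,\partial_e\varphi)=-2\int_\Sigma\psi\,\partial_e\varphi .
\end{equation}

\begin{thm}\label{parity}
If $\omega_e$ is nondegenerate on $K$ for some $e\in\R^2$, then $k$ is odd.
\end{thm}

The proof counts the exponentially growing solutions of $H\varphi=0$ on the universal cover. If $\varphi$ is any solution on $\R^2$, then the $\R^{n+1}$-valued form $*(\varphi\,dx-x\,d\varphi)$ is closed by \eqref{harm}. Hence there is a map $Z:\R^2\to\R^{n+1}$, unique up to a constant vector, with
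\begin{equation}\label{Z}
dZ=*(\varphi\,dx-x\,d\varphi).
\end{equation}
This is the potential that appears in the classical Moutard transformation. The constraint $|x|=1$ gives it two further properties.

\begin{lem}\label{rec}
Let $\varphi$ and $Z$ be as above, and put $\alpha:=Z\cdot x$. Then
\begin{equation}\label{dalpha}
Z\cdot dx=d\alpha+*d\varphi,
\end{equation}
and the following hold.\\
(i) $H\alpha=0$.\\
(ii) If $\alpha=r\varphi$ for some $r\in\R$, then $|Z|^2+\varphi^2$ is constant.
\end{lem}

\begin{proof}
Since $x\cdot dx=0$, equation \eqref{Z} gives $x\cdot dZ=-*d\varphi$, and \eqref{dalpha} follows. Applying $d\,*$ to \eqref{dalpha}, we get
$$
\Delta\alpha\;dy_1\wedge dy_2=\sum_i dZ^i\wedge*dx^i+Z\cdot\Delta x\;dy_1\wedge dy_2 .
$$
The sum equals $\sum_i(\varphi\,dx^i-x^id\varphi)\wedge dx^i=0$, while $Z\cdot\Delta x=-V\alpha$. This proves (i). If $\alpha=r\varphi$, then \eqref{Z} and \eqref{dalpha} give
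$$
\tfrac12\,d|Z|^2=\varphi*(r\,d\varphi+*d\varphi)-r\varphi*d\varphi=-\varphi\,d\varphi,
$$
which proves (ii).
\end{proof}

Fix a unit vector $e$ parallel to a nonzero element of $\Lambda$, and put $s:=e\cdot y$. For $t_0>0$, let $\mathcal E(t_0)$ be the space of functions on $\R^2$ of the form
\begin{equation}\label{exp}
\exp(t_0s)\sum_{j=0}^p s^ju_j(y),\qquad p\geq0,\quad u_j\in C^\infty(\Sigma).
\end{equation}
The coefficients $u_j$ are determined by the function, as one sees by translating by the elements of $\Lambda$ parallel to $e$. We set
$$
\mathcal S(t_0):=\{\varphi\in\mathcal E(t_0);\ H\varphi=0\}.
$$

\begin{lem}\label{even}
If $\mathcal S(t_0)$ is finite dimensional, then its dimension is even.
\end{lem}

\begin{proof}
The operator $t_0+\partial_e$ is invertible on $C^\infty(\Sigma)$, because its Fourier multiplier has modulus at least $t_0$. By induction on $p$ in \eqref{exp}, $\partial_e$ is therefore a bijection of $\mathcal E(t_0)$.

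It follows that a closed form $\eta$ with coefficients in $\mathcal E(t_0)$ has exactly one primitive in $\mathcal E(t_0)$. Indeed, let $F\in\mathcal E(t_0)$ solve $\partial_eF=\eta(e)$. For any $v\in\R^2$, the function $\partial_vF-\eta(v)$ lies in $\mathcal E(t_0)$ and is annihilated by $\partial_e$, so it vanishes.

For $\varphi\in\mathcal S(t_0)$, let $Z$ be the solution of \eqref{Z} with components in $\mathcal E(t_0)$, and define $\mathcal R\varphi:=Z\cdot x$. By Lemma \ref{rec}(i), $\mathcal R$ is a linear map of $\mathcal S(t_0)$ into itself. Suppose that $\mathcal R\varphi=r\varphi$ with $r$ real. Then $|Z|^2+\varphi^2$ is constant by Lemma \ref{rec}(ii), and it tends to $0$ as $s\to-\infty$. Hence $\varphi=0$. So $\mathcal R$ has no real eigenvalue, which is impossible on a real vector space of odd dimension.
\end{proof}

We now follow the sign of a determinant while the growth rate $t$ increases from $0$ to a large value. The use of a large imaginary quasimomentum to make the potential negligible is due to Thomas \cite{T}. Step 3 below is a standard fact about analytic families of operators \cite{GS}, which we prove in the form needed.\\

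\noindent
{\bf Proof of Theorem \ref{parity}.} The determinant of $\omega_e$ is a nonzero homogeneous polynomial in $e$, and lattice directions are dense. We may therefore assume that $e$ is a unit vector parallel to an element of $\Lambda$. For real $t$ and $0\leq\tau\leq1$, consider on $\Sigma$ the operators
$$
H_{t,\tau}:=-\Delta-2t\,\partial_e-t^2-\tau V,\qquad H_t:=H_{t,1}.
$$
They satisfy
\begin{equation}\label{conj}
H\big(\exp(ts)\,u\big)=\exp(ts)\,H_tu .
\end{equation}
Let $\Lambda^*=\{\gamma\in\R^2;\ \gamma\cdot\Lambda\subset2\pi\Z\}$. The Fourier multiplier of $H_{t,0}$ is
$$
h_t(\gamma)=|\gamma|^2-t^2-2it\,\gamma\cdot e,\qquad\gamma\in\Lambda^*.
$$
By the choice of $e$, there are $a,b>0$ such that $\gamma\cdot e\in a\Z$ for all $\gamma\in\Lambda^*$, and $|\gamma|\in b\Z$ whenever $\gamma\cdot e=0$. If $T>0$ belongs to $b(\Z+\frac12)$, then $|h_T(\gamma)|\geq T\min(2a,b/2)$ for all $\gamma\in\Lambda^*$. We fix such a $T$, so large that this lower bound exceeds $\max V$. Then
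\begin{equation}\label{inj}
\ker H_{T,\tau}=0\qquad\text{for all }0\leq\tau\leq1 .
\end{equation}

Next we reduce to finite dimensions. Choose $R$ with $R^2>T^2+\max V$. Let $\Pi$ be the $L^2$-projection onto the space $\mathcal P$ of real trigonometric polynomials with frequencies $|\gamma|\leq R$. For $|t|\leq T$, the form
$$
\int u\,H_{t,\tau}u=\int|\nabla u|^2-(t^2+\tau V)u^2
$$
is coercive on $H^1(\Sigma)\cap\ker\Pi$. Hence $(1-\Pi)H_{t,\tau}$ is invertible on $\ker\Pi$. For every $v\in\mathcal P$ there is thus a unique smooth function $E_{t,\tau}v$ with
$$
\Pi E_{t,\tau}v=v,\qquad(1-\Pi)H_{t,\tau}E_{t,\tau}v=0 .
$$
Define the Schur complement $m(t,\tau):=H_{t,\tau}E_{t,\tau}:\mathcal P\to\mathcal P$. It is real analytic in $(t,\tau)$, and $\Pi$ maps $\ker H_{t,\tau}$ isomorphically onto $\ker m(t,\tau)$. We write
$$
E_t:=E_{t,1},\qquad m(t):=m(t,1),\qquad D(t):=\det m(t).
$$

\medskip\noindent
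{\it Step 1: $D(T)<0$.} By \eqref{inj}, the sign of $\det m(T,\tau)$ does not depend on $\tau$. For $\tau=0$ this determinant is $\prod_{|\gamma|\leq R}h_T(\gamma)$. The factor with $\gamma=0$ is $-T^2$, and the other factors come in complex conjugate pairs $h_T(\pm\gamma)$.

\medskip\noindent
{\it Step 2: $D(t)$ has the sign $(-1)^k$ for small $t>0$.} The map $m(0)$ is symmetric, and for $v\in\mathcal P$ and $u\in\ker\Pi$ we have
$$
\int(E_0v+u)\,H(E_0v+u)=\int v\,m(0)v+\int u\,Hu .
$$
The last term is positive definite. So $m(0)$ has exactly $k$ negative eigenvalues, and its kernel is $\Pi K$. For $\varphi,\psi\in K$ we have $E_0\Pi\varphi=\varphi$ and $H\psi=0$, whence
\begin{align*}
\int\Pi\psi\;m(t)\Pi\varphi&=\int\psi\,H_tE_t\Pi\varphi\\
&=\int\psi\,(-2t\,\partial_e-t^2)E_t\Pi\varphi=t\,\omega_e(\varphi,\psi)+O(t^2).
\end{align*}
In an orthonormal basis of eigenvectors of $m(0)$, this means that
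$$
m(t)=\begin{pmatrix}M+O(t)&O(t)\\ O(t)&t\,\Omega+O(t^2)\end{pmatrix},
$$
where $M$ is invertible with $k$ negative eigenvalues, and $\Omega$ is real, skew-symmetric and invertible. In particular $\det\Omega>0$. The claim follows from
$$
D(t)=t^\nu\det M\det\Omega+O(t^{\nu+1}).
$$

\medskip\noindent
{\it Step 3: for $0<t_0<T$, the order of vanishing of $D$ at $t_0$ is $\dim\mathcal S(t_0)$.} Consider principal parts
$$
U(t)=\sum_{j=0}^p(t-t_0)^{-j-1}U_j,\qquad U_j\in C^\infty(\Sigma).
$$
The map $U\mapsto\Res_{t=t_0}\exp(ts)U(t)$ is a bijection from the space of these onto $\mathcal E(t_0)$. By \eqref{conj}, the image of $U$ lies in $\mathcal S(t_0)$ if and only if $H_tU(t)$ is regular at $t_0$.

Put $v(t)=\Pi U(t)$. Since $(1-\Pi)H_t$ is invertible on $\ker\Pi$, this happens if and only if both $U(t)-E_tv(t)$ and $m(t)v(t)$ are regular at $t_0$. Hence $\mathcal S(t_0)$ is isomorphic to the space of $\mathcal P$-valued principal parts $v(t)$ for which $m(t)v(t)$ is regular.

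By Step 1, $D\not\equiv0$. The Smith normal form of $m(t)$ at $t_0$ is then $\mathrm{diag}\big((t-t_0)^{n_j}\big)$ with finite $n_j\geq0$. The dimension in question is $\sum n_j$, which is also the order of $D$ at $t_0$.

\medskip
By Step 3 and Lemma \ref{even}, every zero of $D$ in $(0,T)$ has even order. So $D$ does not change sign on $(0,T]$, and Steps 1 and 2 give $(-1)^k=-1$.\hfill$\square$

\section{The symmetric case}

From now on, $x:\Sigma=\R^2/\Lambda\to S^3$ is a conformal minimal immersion with unit normal $N$. A torus cannot cover a great sphere. So $x$ is not totally geodesic, and its four coordinates span a four-dimensional subspace $X\subset K$.

The Hopf differential is holomorphic, hence a nonzero constant. After a rotation and a dilation of $\R^2$, the two fundamental forms are $e^{2w}(dy_1^2+dy_2^2)$ and $dy_1^2-dy_2^2$. With $z=y_1+iy_2$, we then have
\begin{equation}\label{frame}
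\begin{gathered}
V=2e^{2w},\qquad x_z\cdot x_z=0,\qquad x_{zz}=2w_zx_z+\tfrac12N,\\
\partial_1N=-e^{-2w}\partial_1x,\qquad\partial_2N=e^{-2w}\partial_2x .
\end{gathered}
\end{equation}

We call $x$ \emph{symmetric} if $\partial_eV\equiv0$ for some $e\neq0$. The translations along $e$ then preserve both fundamental forms, so there is $B\in\mathfrak{so}(4)$ with
\begin{equation}\label{equiv}
x(y+te)=\exp(tB)\,x(y).
\end{equation}
Conversely, a nontrivial one-parameter group of rotations which leaves $x$ invariant acts on $\Sigma$ conformally. It thus acts by translations, and these preserve $V$.

\begin{prop}\label{sym}
If $x$ is symmetric, then $k$ is odd.
\end{prop}

For the proof we look at the \emph{periodic} solutions of \eqref{Z}. A closed form on a flat torus is exact if and only if its coefficients have mean value zero. So, for $\varphi\in K$, the potential $Z$ is periodic exactly when $\varphi$ belongs to
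$$
K_*:=\{\varphi\in K;\ \omega_v(\varphi,x^i)=0\text{ for all }v\in\R^2\text{ and }1\leq i\leq4\}.
$$
In that case $Z\cdot x\in K$, by Lemma \ref{rec}(i). For $r\in\R$, put
$$
\Phi_r:=\{\varphi\in K_*;\ \text{some solution $Z$ of \eqref{Z} satisfies }Z\cdot x=r\varphi\}.
$$
The next lemma relates $\Phi_r$ to the family of flat connections attached to a harmonic map \cite{Po,H}.

\begin{lem}\label{pair}
For every $r\in\R$, the dimension of $\Phi_r$ is even.
\end{lem}

\begin{proof}
Write $r=\cot\theta$ with $0<\theta<\pi$. Let $\rho:=\cos\theta-\sin\theta\,*$, acting on $1$-forms, so that $\rho^{-1}=\cos\theta+\sin\theta\,*$. Consider the $\mathfrak{so}(4)$-valued forms
$$
\mathsf a:=x\,dx^{T}-dx\,x^{T},\qquad\mathsf A:=(1-\rho)\mathsf a .
$$
We have $d\mathsf a=-2\,\mathsf a\wedge\mathsf a$, and $d*\mathsf a=0$ by \eqref{harm}. Moreover $*\mathsf a\wedge*\mathsf a=\mathsf a\wedge\mathsf a$ and $\mathsf a\wedge*\mathsf a+*\mathsf a\wedge\mathsf a=0$. Therefore
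$$
d\mathsf A+\mathsf A\wedge\mathsf A=\big(-2(1-\cos\theta)+(1-\cos\theta)^2+\sin^2\theta\big)\,\mathsf a\wedge\mathsf a=0,
$$
and $d+\mathsf A$ is a flat connection on $\Sigma\times\R^4$.

Since $\mathsf A$ is a globally defined form, the holonomy lifts to a homomorphism $\Lambda\to SU(2)\times SU(2)$. An abelian subgroup of $SU(2)$ is contained in a circle. So the holonomy lies in a maximal torus of $SO(4)$, that is, it acts by rotations in two fixed orthogonal planes. The space of parallel sections consequently has even dimension. We show that $\sigma\mapsto\sigma\cdot x$ maps this space isomorphically onto $\Phi_r$.

The formulas
$$
\sigma=\sin\theta\,Z+(1-\cos\theta)\varphi x,\qquad\varphi=\sigma\cdot x
$$
give a bijection between maps $\sigma:\Sigma\to\R^4$ and periodic pairs $(\varphi,Z)$ with $Z\cdot x=r\varphi$. Put $\beta:=\sigma\cdot dx-\rho^{-1}d\varphi$. From $\mathsf a\sigma=x\,(\sigma\cdot dx)-\varphi\,dx$ we obtain
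\begin{equation}\label{par}
d\sigma+\mathsf A\sigma=\sin\theta\,\big(dZ-*(\varphi\,dx-x\,d\varphi)\big)+x\,(1-\rho)\beta .
\end{equation}
If \eqref{Z} holds, then $\beta=0$ by \eqref{dalpha}, so $\sigma$ is parallel. Conversely, if $\sigma$ is parallel, then
$$
d\varphi=\sigma\cdot dx-x\cdot\mathsf A\sigma=\rho(\sigma\cdot dx).
$$
So again $\beta=0$, and \eqref{par} yields \eqref{Z}. The exterior derivative of \eqref{Z} then gives $H\varphi=0$, and hence $\varphi\in\Phi_r$.

Finally, if $\sigma$ is parallel and $\varphi=0$, then $Z$ is a constant vector orthogonal to $x$. Thus $Z=0$ and $\sigma=0$.
\end{proof}

\noindent
{\bf Proof of Proposition \ref{sym}.} Let $\partial_eV=0$ with $|e|=1$, and let $e'$ be a unit vector orthogonal to $e$. The operator $\partial_e$ maps $K$ into itself and is skew-symmetric in $L^2$. Hence
$$
K=K^0\oplus K',\qquad K^0:=K\cap\ker\partial_e,\quad K':=\partial_eK .
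$$
Integration by parts shows that $K^0$ and $K'$ are $\omega_v$-orthogonal for every $v$. Since $\omega_e(\partial_e\psi,\psi)=2\int(\partial_e\psi)^2$, the form $\omega_e$ is nondegenerate on $K'$. The elements of $K^0$ solve a second order ordinary differential equation in the variable $e'\cdot y$, so $\dim K^0\leq2$.

We claim that $\dim K^0\neq1$. Suppose that $K^0=\R\varphi$ with $\varphi\neq0$. Then $\omega_v(\varphi,\cdot)=0$ on $K$ for all $v$, and in particular $\varphi\in K_*$. Let $Z$ be the solution of \eqref{Z} with mean value zero. By \eqref{equiv}, the map $\exp(-tB)Z(y+te)$ is another such solution, so it equals $Z$. Consequently $Z\cdot x\in K^0$, which means that $\varphi\in\Phi_r$ for some $r$.

By \eqref{equiv} again, $\Phi_r$ is invariant under the translations along $e$. So $\partial_e$ is a skew-symmetric operator on $\Phi_r$, which has even dimension by Lemma \ref{pair}. Its kernel must have even dimension too. But this kernel is $K^0$, and the claim is proved.

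If $\dim K^0=0$, then $\omega_e$ is nondegenerate on $K$. If $\dim K^0=2$, then $\omega_{e'}$ is nondegenerate on $K^0$, because the Wronskian of two independent solutions is a nonzero constant. In this case $\omega_{e+\varepsilon e'}$ is nondegenerate on $K$ for small $\varepsilon\neq0$. In both cases Theorem \ref{parity} applies.\hfill$\square$

\section{Proof of the main theorem}

We first show that Theorem \ref{parity} applies whenever $\nu\leq5$. We then show that a torus with $k=2$ and $\nu\geq6$ would have to be symmetric.

\begin{lem}\label{small}
If $\nu\leq5$, then $\nu=4$ and $\omega_v$ is nondegenerate on $K$ for some $v$.
\end{lem}

\begin{proof}
For $\varphi,\psi\in K$, the relations $|x|=1$ and $x\cdot dx=0$ give
$$
\sum_i*(\varphi\,dx^i-x^id\varphi)\wedge*(x^id\psi-\psi\,dx^i)=-d\varphi\wedge d\psi .
$$
The right-hand side has integral zero. On a flat torus, the integral of the product of two closed $1$-forms depends only on the mean values of their coefficients. It follows that for all $v,v'\in\R^2$,
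\begin{equation}\label{comm}
\sum_i\omega_v(\varphi,x^i)\,\omega_{v'}(x^i,\psi)=\sum_i\omega_{v'}(\varphi,x^i)\,\omega_v(x^i,\psi).
\end{equation}
In particular, the skew-symmetric $4\times4$ matrices $F_v:=(\omega_v(x^i,x^j))$ commute with each other. They can be diagonalized simultaneously over $\mathbb C$, so we may fix $v$ such that $\ker F_v$ is their common kernel. This kernel has even dimension, and $a\mapsto a\cdot x$ identifies it with $X\cap K_*$.

Consider the linear map
\begin{equation}\label{map}
X\cap K_*\to K/X,\qquad\varphi\mapsto Z\cdot x \pmod X .
\end{equation}
It is well defined, because $Z$ is unique up to a constant vector. We claim that it is injective. Let $\varphi=a\cdot x$ be in its kernel. After adding a constant vector to $Z$, we have $Z\cdot x=0$. Now \eqref{dalpha} and \eqref{Z} read
$$
(Z+ia)\cdot x_z=0,\qquad Z_z=-i(\varphi x_z-\varphi_zx).
$$
The second equation gives $Z_z\cdot x_z=0$. Differentiating the first, we find $(Z+ia)\cdot x_{zz}=0$. By \eqref{frame} this gives $(Z+ia)\cdot N=0$, and hence $a\cdot N\equiv0$. Differentiating once more and using \eqref{frame}, we see that $\varphi$ is constant. Since $H\varphi=0$ and $V>0$, we get $\varphi=0$, as claimed.

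The target of \eqref{map} has dimension at most one, while its source has even dimension. Therefore $X\cap K_*=0$ and $F_v$ is invertible. This proves the lemma if $\nu=4$.

Suppose that $\nu=5$. Since $F_v$ is invertible, there is $\varphi\in K\setminus X$ with $\omega_v(\varphi,x^i)=0$ for all $i$. Taking $\psi=x^j$ in \eqref{comm}, we find that $\omega_{v'}(\varphi,x^i)=0$ for all $v'$ and $i$. Thus $K=X\oplus K_*$ and $K_*=\R\varphi$. By adding a constant vector to $Z$, we can arrange that $Z\cdot x=r\varphi$ for some $r$. Then $\Phi_r=\R\varphi$, which contradicts Lemma \ref{pair}.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{odd}.} Combine Lemma \ref{small}, Theorem \ref{parity} and Proposition \ref{sym}.\hfill$\square$\\

Let $I$ be the Morse index of $x$ for the area, that is, the index of the quadratic form
\begin{equation}\label{J}
J(f):=\int_\Sigma|\nabla f|^2-(2e^{2w}+2e^{-2w})f^2=\int_\Sigma f\,Hf-2\int_\Sigma e^{-2w}f^2 .
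\end{equation}
This form is negative definite on the sum of the nonpositive eigenspaces of $H$. So
\begin{equation}\label{lower}
I\geq k+\nu .
\end{equation}

The following upper bound is assembled from known ideas. These are the comparison of the second variations of area and energy by Ejiri and Micallef \cite{EM}, Karpukhin's comparison of the energy index with the spectral index \cite{K}, and the use of harmonic vector fields as test functions by Ros \cite{R} and Savo \cite{S}. See also Carlotto \cite{C} for a recent refinement of Savo's estimate. We give a direct proof.

\begin{lem}\label{upper}
If $x$ is not symmetric, then $I\leq4k-1$.
\end{lem}

\begin{proof}
By \eqref{frame}, the polar map $N:\Sigma\to S^3$ of Lawson \cite{L} is a minimal immersion, with metric $g^*=e^{-2w}(dy_1^2+dy_2^2)$ and unit normal $x$. Its shape operator $A^*$ satisfies $|A^*|^2dA_{g^*}=V\,dy$, and its Gauss curvature is $1-\frac12|A^*|^2$.

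Let $W$ be a tangent vector field, viewed as a map into $\R^4$ by means of $dN$, and let $f$ be a function. Put $Y:=W+fN$. In the next two displays, norms, covariant derivatives, $\dv$ and $\curl$ refer to $g^*$. Splitting $dY$ into its tangential, $N$ and $x$ components, we get
$$
|dY|^2=|\nabla W|^2+2f\dv W+2f^2+|\nabla f-W|^2+\tfrac12|A^*|^2|W|^2 .
$$
We subtract $|A^*|^2|Y|^2$, integrate by parts, and apply Bochner's formula to $W$. The result is
\begin{equation}\label{id}
\int_\Sigma Y\cdot HY=\int_\Sigma\big((\curl W)^2+(\dv W+2f)^2\big)\,dA_{g^*}+J(f).
\end{equation}

Let $\mathcal N$ be an $I$-dimensional space of smooth functions on which $J$ is negative definite. Let $\mathcal U$ be the space of all $Y=W+fN$ with
$$
f\in\mathcal N,\qquad\dv W=-2f,\qquad\curl W=0 .
$$
These equations can be solved for $W$ as soon as $\int f\,dA_{g^*}=0$. The solution is then unique up to the two-dimensional space of harmonic vector fields. Hence $\dim\mathcal U\geq I+1$.

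Suppose that $I+1>4k$. Then there is a nonzero $Y\in\mathcal U$ whose four components are orthogonal to the $k$ eigenfunctions of $H$ with negative eigenvalue. For this $Y$, identity \eqref{id} gives
$$
0\leq\int_\Sigma Y\cdot HY=J(f)\leq0 .
$$
It follows that $f=0$ and $HY=0$, and that $W$ is $g^*$-dual to a constant form $c_1dy_1+c_2dy_2$. By \eqref{frame},
$$
Y=e^{2w}(c_1\partial_1N+c_2\partial_2N)=\partial_ex,\qquad e=(-c_1,c_2)\neq0 .
$$
On the other hand, differentiating \eqref{harm} gives $H\partial_ex=(\partial_eV)x$. Thus $\partial_eV=0$, and $x$ is symmetric.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}.} By Theorem A we have $k\geq2$. Assume that $k=2$. Since $k$ is even, Theorem \ref{odd} shows that $\nu\geq6$ and that $x$ is not symmetric. Then \eqref{lower} and Lemma \ref{upper} give
$$
8\leq k+\nu\leq I\leq4k-1=7,
$$
which is absurd. Therefore $k\geq3$.\hfill$\square$

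\begin{rem}\label{morse}\rm
Urbano \cite{U} proved that the great sphere and the Clifford torus are the only closed orientable minimal surfaces in $S^3$ of Morse index at most $5$. Carlotto \cite{C} recently showed that every closed orientable immersed minimal surface of genus at least two has index at least $7$, and deduced that no \emph{embedded} one has index $6$. Theorem \ref{main} and \eqref{lower} supply the case of immersed tori: a minimal torus other than the embedded Clifford torus has
$$
I\geq k+\nu\geq7 .
$$
Minimal spheres in $S^3$ are totally geodesic \cite{A}. So no closed orientable immersed minimal surface in $S^3$ has index $6$. The value $7$ is attained by the Lawson surface of genus two \cite{KW}.
\end{rem}

\begin{rem}\rm
Kapouleas and Wiygul \cite{KW} ask for the classification of the closed minimal surfaces in $S^3$ of index at most $7$. Theorems \ref{main} and \ref{odd}, together with \eqref{lower}, show that a torus of index $7$ or $8$ must have $k=3$ and $\nu=4$. Our argument does not decide whether such a torus exists.
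\end{rem}

\noindent
{\bf Concluding remarks.} (i) The hypothesis on the flux in Theorem \ref{parity} cannot be removed, and Proposition \ref{sym} fails in $S^4$. Indeed, Lapointe \cite{La} showed that the tori among the bipolar surfaces of the Lawson surfaces $\tau_{m,l}$, $m>l$, have even spectral index.

\noindent
(ii) Kao, Lai and Osting \cite{KLO} conjectured that the supremum of $\lambda_2\cdot\mathrm{Area}$ on the torus is $8\pi^2/\sqrt3+8\pi$. If the supremum were larger, then by the work of Petrides \cite{Pe} it would be attained by a possibly branched minimal torus of spectral index $2$ in some sphere $S^n$. Theorem \ref{main} excludes immersed tori in $S^3$. In any dimension, Theorem \ref{parity} shows that all the flux forms of such a torus would be degenerate. We do not know whether this can happen for $n\geq4$.

\end{document}
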